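\documentclass[fleqn,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\as}{\alpha_s}
\newcommand{\asMZ}{\alpha_s(M_Z^2)}
\newcommand{\K}{\mathcal K}

\title{The QCD coupling constant and power corrections from the structure function $F_2$ without parametrizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove, at each order up to N$^3$LO, that $F_2$ of a single target in an arbitrarily small rectangle of the $(x,Q^2)$ plane determines $\asMZ$ uniquely. It also determines the power correction in the rectangle, and the nonsinglet, singlet and gluon distributions at these and all larger $x$. No $x$-shape is assumed for any of them. For data with errors we give sum rules which describe exactly the allowed values of the coupling. We show that these values converge to the true one as the errors decrease, given only a bound on the total parton momentum. Without such a bound, every value of the coupling fits any data taken at finitely many $Q^2$ with a cut at large $x$. The results are analytic; we perform no new fit.
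\end{abstract}

\section{Introduction}

Scaling violations in deep inelastic scattering (DIS) have two sources: logarithmic evolution, governed by $\as$, and power corrections. The second can imitate the first \cite{AB}, and both depend on unknown functions of $x$. Krivokhijine and Kotikov \cite{KK} fitted them together to fixed target data at NLO, using
\begin{equation}
F_2(x,Q^2)=F_2^{pQCD}(x,Q^2)\Bigl(1+\frac{\tilde h_4(x)}{Q^2}\Bigr), \label{mult}
\end{equation}
and found $\asMZ=0.1177\pm0.0024$. Their analysis has since been taken to NNLO \cite{KK2}. Recent NNLO global fits give, for example, $0.1152\pm0.0008$ \cite{ABM} and $0.1174\pm0.0013$ \cite{MSHT}. In all these fits the partons are restricted to a finite-parameter family. It remains open whether $F_2$ itself separates the coupling from the gluon and the power terms, or whether the parametrization does.

In this letter we answer that question, up to N$^3$LO and for a class of power corrections much wider than (\ref{mult}). We do not obtain a new numerical value of $\asMZ$ or reduce the errors quoted above. What we improve is the joint extraction itself, from which we remove the assumed shapes.

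The closest earlier approaches are the truncated moments of Forte, Latorre, Magnea and Piccione \cite{FLMP} and the evolution of structure functions in a physical basis \cite{phys}.\footnote{For a given coupling, the gluon was obtained from the twist-two $F_2$ in \cite{BDM}. Parton inference was formulated as a mathematical inverse problem in \cite{Han}, and a uniqueness theorem for the dipole picture is given in \cite{dip}.} Both avoid parton parametrizations. However, they need the structure function all the way to $x=1$, and they evolve its twist-two part only. We allow a cut on both sides in $x$, an unknown gluon and an unknown power correction at the same time. We know of no earlier uniqueness theorem for $\as$ in this setting.

Two ideas are borrowed from mathematics. Unique continuation and Runge approximation for nonlocal operators \cite{nonloc} are the models for Lemma 3 and Theorem 3. The duality in Theorem 2 is that of ``strict bounds'' in linear inverse problems \cite{Stark}.

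\section{Results of the analysis}

\subsection{Evolution and power corrections}

Put $t=\ln Q^2$, $y=\ln(1/x)$ and $a=\as/4\pi$. The moment $k(N)=\int_0^1x^{N-1}k(x)\,dx$ is a Laplace transform in $y$. Products of moments correspond to convolutions, denoted by $*$, on the half-line $y\ge0$. We write
\begin{equation}
F\equiv F_2/x=T+R ,
\end{equation}
where $T$ is the twist-two part and $R$ is the power correction. The letter $K$ denotes constants.

We use the $\overline{\rm MS}$ scheme with a fixed number $n_f=4$ or $5$ of massless flavours. At N$^\ell$LO, $0\le\ell\le3$, we define $T$ by the exact solution of
\begin{equation}
\partial_ta=-\sum_{k=0}^{\ell}\beta_ka^{k+2},\qquad
\partial_tq=-\gamma(N,a)\,q,\qquad T=C(N,a)\cdot q . \label{evol}
\end{equation}
Here $\gamma=\sum_{k\le\ell}a^{k+1}\gamma_k(N)$, and $C$ is a polynomial of degree $\ell$ in $a$. For a single target $q=(q_{ns},\Sigma,g)$ has $m=3$ components, and $C=(1,\langle e^2\rangle,0)+O(a)$. For the proton--neutron difference only $q_{ns}$ is present, and $m=1$.

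We label the coupling by $\alpha=\as(Q_0^2)\in(0,1]$, which is equivalent to giving $\asMZ$. The input $f=q(t_0)$ is any vector of signed measures with
\begin{equation}
\|f\|=\sum_j\int_0^1x\,|f_j(x)|\,dx<\infty .
\end{equation}
If $U$ is the evolution matrix from $t_0$ to $t$, then $T=c\cdot f$ with $c(N,t)=CU$.

We need two published properties of the splitting functions \cite{MVV,G4} and coefficient functions \cite{VVM}.

\medskip\noindent
{\bf (A)} The entries of $\gamma$ and $C$ are built from rational functions and harmonic sums, continued from even $N$ \cite{cont}. They are meromorphic, with poles only at integers $N\le1$. In the sector $S=\{|\arg(N-2)|\le3\pi/4\}$,
\begin{equation}
\gamma=A(a)\ln N+O(a),\qquad C=O(1+|\ln N|^{2\ell}). \label{large}
\end{equation}
The diagonal matrix $A(a)$ of cusp anomalous dimensions is positive for $0<\as\le1$.

\medskip\noindent
{\bf (B)} At $N=0$,
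\begin{equation}
\gamma=-\kappa_\ell\frac{(aM)^{\ell+1}}{N^{2\ell+1}}+O(N^{-2\ell}),\qquad
M=2\begin{pmatrix}C_F&0&0\\0&C_F&n_f\\0&-2C_F&-2C_A\end{pmatrix}, \label{pole}
\end{equation}
with $\kappa_\ell=1,1,2,5$ for $\ell=0,1,2,3$. For $m=1$, $M=2C_F$. This is the matrix form of the leading $x^0\ln^{2\ell}x$ terms \cite{DKMV}, confirmed at four loops in \cite{G4}. The leading coefficient is invertible, since for $m=3$ we have $\det M=16C_F^2(n_f-C_A)\ne0$.

\medskip
Let $\K$ be the algebra of distributions on $y\ge0$ whose moments are holomorphic and polynomially bounded in $S$. By (\ref{large}) and Gronwall's inequality, it contains the entries of $\gamma$, $C$, $U$ and $U^{-1}$. Moving the inversion contour to the boundary of $S$ shows that every element of $\K$ is real analytic for $y>0$. Hence the support of a nonzero element contains $y=0$. The Titchmarsh--Lions theorem \cite{Hor} states that the lower ends of supports add under convolution. Therefore
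\begin{equation}
0\ne k\in\K,\quad k*u=0\ \text{ for }y<y_0\quad\Longrightarrow\quad u=0\ \text{ for }y<y_0 . \label{tit}
\end{equation}

Applying (\ref{large}) to $\partial_t|q|^2$ gives, for real $t>t_0$ and $N\in S$,
\[
\|U\|\le K(1+t-t_0)^K|N|^{-\eta(t)},\qquad \eta(t)=\int_{t_0}^t\min_jA_j\,dt'>0 .
\]
A small complex step $\Delta t$ costs at most a factor $K|N|^{K|\Delta t|}$. The same contour therefore gives $c(y,t)=O(y^{\eta'-1})$ at $y\to0$, for some $\eta'>0$. So $c$ and $T$ are integrable on bounded intervals of $y$. As $L^1$-valued functions they are continuous in $\alpha$, analytic in $t>t_0$, and of at most polynomial growth in $t$.

The data region is $\Omega=J\times I$. Here $J=(x_0,x_1)$ with $0<x_0<x_1\le1$, and $I$ is a bounded open interval whose closure lies in $t>t_0$. We put $y_i=\ln(1/x_i)$.

We call $R$ \emph{admissible} if, for every test function $w$ on $J$, the integral $\int wR\,dx$ is real analytic in $t>t_0$ and is $O(e^{-\nu t})$ at $t\to\infty$ for some $\nu>0$. By the estimate above, the following terms and their finite sums are admissible:
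\begin{itemize}
\item $\tilde h_4(x)\,T/Q^2$, as in (\ref{mult}), with any bounded $\tilde h_4$;
\item $h(x)\,Q^{-2j}\,t^n\as^b(Q^2)$ with any distribution $h$, $j>0$, integer $n\ge0$ and real $b$;
\item the target mass series, cut at any finite order.
\end{itemize}

\subsection{Exact data}

We compare two solutions $T$ and $T'$ of (\ref{evol}), with parameters $(\alpha,f)$ and $(\alpha',f')$. First we show that their difference cannot be a power correction.

\begin{lemma}
If $T-T'$ is admissible, then $T=T'$ for $x\in J$ and all $t>t_0$.
\end{lemma}

\begin{proof}
The function $v=1/a$ satisfies $\partial_tv=\beta_0+O(1/v)$, so $v=\beta_0t\,(1+o(1))$ on the real axis. Along a large arc $|t|=$ const, the difference $v-\beta_0t$ changes by $O(1)$. Thus $a$ continues to the region $|t|>\tau$, $|\arg t|<3\pi/4$, with $|a|\le K/|t|$. Integrating (\ref{evol}) along the real axis and then along the arc, we get
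\[
\|c(N,t)\|\le(2+|N|)^{K\ln|t|},\qquad {\rm Re}\,N=2 .
\]
On this line $f(N)$ is bounded. The same statements hold for $T'$.

Take a test function $w$ on $J$ with $\int x^{-N}w\,dx=O(e^{-|N|^{1/2}})$ on that line. Gevrey functions of order $3/2$ have this property, and they are dense among test functions. By Mellin inversion, $g(t)=\int w\,(T-T')\,dx$ is holomorphic in the region above, and
\[
|g(t)|\le K\exp(K\ln|t|\,\ln\ln|t|)\le K'\exp(|t|^{1/2}).
\]
Hence $g(2\tau+z^{3/2})\exp[-(1+z)^{4/5}]$ is bounded and holomorphic for ${\rm Re}\,z>0$. By assumption it is $O(\exp(-\nu z^{3/2}))$ on the positive axis. A bounded holomorphic function in a half-plane which decays faster than every exponential on that axis is zero, by the Phragm\'en--Lindel\"of principle. So $g\equiv0$.
\end{proof}

Next we write $G=T-T'$ as the output of one linear system of size $r$,
\begin{equation}
G=o\cdot u,\qquad \partial_tu=-\Gamma u . \label{sys}
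\end{equation}
For $\alpha\ne\alpha'$ we take $r=2m$, $u=(q,q')$, $\Gamma=\gamma(a)\oplus\gamma(a')$ and $o=(C(a),-C(a'))$. For $\alpha=\alpha'$ we take $r=m$, $u=q-q'$, $\Gamma=\gamma(a)$ and $o=C(a)$.

Define rows $o_0=o$ and $o_{j+1}=\partial_to_j-o_j\Gamma$, so that $\partial_t^jG=o_j\cdot u$. Let $O$ be the matrix with rows $o_0,\dots,o_{r-1}$, and let $\delta=\det O$. All these quantities are polynomials in $a,a'$ whose coefficients are meromorphic in $N$ and belong to $\K$. Put $V[G]=(G,\partial_tG,\dots,\partial_t^{r-1}G)^{\top}$. Then
\begin{equation}
V[G]=Ou,\qquad LG\equiv\delta\,\partial_t^rG-o_r\,{\rm adj}(O)\,V[G]=0 . \label{L}
\end{equation}

\begin{lemma}
The function $\delta(N,t)$ is not identically zero.
\end{lemma}

\begin{proof}
Let $d_j$ be the eigenvalues of $\gamma_0(N)/\beta_0$ at large real $N$. They are positive. For $m=3$, the one-loop formulas give
\[
(d_{ns}-d_-)(d_+-d_{ns})=\gamma_{0,qg}\,\gamma_{0,gq}/\beta_0^2\to0^+,\qquad d_+-d_{ns}\to\infty .
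\]
Fix a large $N$ at which $d_+-d_-$ is half an odd integer. Then no two $d_j$ differ by an integer.

As an equation in $a$, the evolution has a regular singular point at $a=0$, and there is no resonance. It therefore has a basis of solutions $a^{d_j}(v_j+O(a))$, given by convergent series, where $v_j$ are the eigenvectors of $\gamma_0$. The corresponding structure functions are
\[
T_j=a^{d_j}(\tau_j+\rho_ja+\dots),\qquad \tau_j=C(N,0)\cdot v_j .
\]
All $\tau_j$ are nonzero, because $\gamma_{0,qg}\ne0$ forces each singlet eigenvector to have a quark component.

If $\alpha'\neq\alpha$, then $a'(t)=a(t+\sigma)$ with $\sigma\ne0$. So $a'=a-\sigma\beta_0a^2+\dots$ is an analytic function of $a$ near $0$, and
\[
T_j'=a^{d_j}\bigl(\tau_j+(\rho_j-\sigma\beta_0d_j\tau_j)\,a+\dots\bigr).
\]
This is not proportional to $T_j$. Series with different $j$ have no power of $a$ in common.

In both cases, then, the outputs of $r$ basis solutions of (\ref{sys}) are linearly independent analytic functions of $t$. Their Wronskian is not identically zero. It equals $\delta$ times the determinant of the basis.
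\end{proof}

The last step deals with the unmeasured region $x>x_1$, which feeds the measured one through the evolution.

\begin{lemma}
If $G=0$ in $\Omega$, then $u(t_0)=0$ for $x>x_0$.
\end{lemma}

\begin{proof}
For $t\in I$ write $G=G_1+G_0$, with $G_1$ supported in $0\le y\le y_1$ and $G_0$ in $y\ge y_0$. By (\ref{L}), $LG_1=-LG_0$. The right side vanishes for $y<y_0$. The left side is real analytic for $y>y_1$, because the kernels of $L$ belong to $\K$. Since $y_1<y_0$, we conclude that $LG_1=0$ for all $y$.

The moments $G_1(N,t)$ are entire in $N$, since $G_1$ has compact support. By Lemma 2, the vector $\tilde u=O^{-1}V[G_1]$ is meromorphic in $N$. The equation $LG_1=0$ reads $\partial_tV[G_1]=(\partial_tO-O\Gamma)\,O^{-1}V[G_1]$. Hence
\begin{equation}
\partial_t\tilde u=-\Gamma\tilde u . \label{ut}
\end{equation}

Expand $\delta$ at $N=0$, and take its first Laurent coefficient which is not identically zero in $t$. Choose a closed interval $I'\subset I$ on which this coefficient has no zeros. On $I'$ the order of the pole of $\tilde u$ is bounded. If $\tilde u\not\equiv0$ there, then $\tilde u=\sum_{n\ge n_0}\tilde u_n(t)N^n$, with smooth coefficients and $\tilde u_{n_0}\not\equiv0$. By (B), the right side of (\ref{ut}) has a nonzero term of order $N^{n_0-2\ell-1}$. The left side has no such term. Therefore $\tilde u=0$, and $G_1=0$ on $I'$.

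For $t$ inside $I'$ it follows that $V[G]$ vanishes for all $y<y_0$. So does $\delta*u={\rm adj}(O)*V[G]$. By (\ref{tit}), $u(t)=0$ for $y<y_0$. Backward evolution to $t_0$ preserves this property, because the entries of $U^{-1}$ belong to $\K$.
\end{proof}

These three steps give the main result.

\begin{theorem}
Let $0\le\ell\le3$ and $m=1$ or $3$. Suppose that $T+R=T'+R'$ in $\Omega$, with admissible $R$ and $R'$, and that $f$ is not identically zero for $x>x_0$. Then
\begin{equation}
\alpha=\alpha',\qquad f=f'\ \text{ for }x_0<x\le1,\qquad R=R'\ \text{ in }\Omega .
\end{equation}
\end{theorem}

\begin{proof}
By analyticity in $t$, the equality $T-T'=R'-R$ holds on $J$ for all $t>t_0$. Lemma 1 gives $T=T'$ and $R=R'$ there. If $\alpha\ne\alpha'$, Lemma 3 gives $f=f'=0$ for $x>x_0$, contrary to the assumption. So $\alpha=\alpha'$, and Lemma 3 gives $f=f'$ for $x>x_0$.
\end{proof}

\subsection{Data with errors}

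Let the measured function satisfy $\|F^{exp}-F\|_2\le\varepsilon$ in $L^2(\Omega)$, and let $\alpha$ run over a closed subinterval of $(0,1]$. About the partons we assume only that $\|f\|\le B$. For nonnegative partons the momentum sum rule and $|q_{ns}|\le\Sigma$ allow $B=2$. We fix one of two classes of power corrections:
\begin{itemize}
\item[(a)] $R=\sum_{k=1}^p\varphi_k(t)h_k(x)$ with unrestricted distributions $h_k$. The $\varphi_k$ are given, linearly independent, analytic for $t>t_0$ and exponentially decreasing. Examples are $Q^{-2}$, $Q^{-2}\ln Q^2$ and $Q^{-4}$.
\item[(b)] $R=\tilde h_4(x)\,T/Q^2$ with $|\tilde h_4|\le H$.
\end{itemize}
We call $\alpha$ \emph{allowed} if some such $f$ and $R$ reproduce $F^{exp}$ to within $\varepsilon$.

In class (a), let $W$ be the set of test functions $w(x,t)$ on $\Omega$ with $\int w\varphi_k\,dt=0$ for all $x$ and $k$. For $w\in W$ define the continuous $m$-vector
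\begin{equation}
\psi_\alpha(x)=\frac1x\int dt\int_0^1dz\;c(z,t)\,w(xz,t),\qquad x_0\le x\le1 .
\end{equation}
It is a purely perturbative quantity.

\begin{theorem}
(i) In class (a), $\alpha$ is allowed if and only if
\begin{equation}
\Bigl|\int_\Omega wF^{exp}\,dx\,dt\Bigr|\le B\max_{j,x}|\psi_{\alpha,j}(x)|+\varepsilon\|w\|_2\qquad\text{for all }w\in W . \label{sr}
\end{equation}
(ii) In either class, let $F$ have the assumed form, with coupling $\alpha_*$ and an input which is not identically zero for $x>x_0$. Then $\alpha_*$ is allowed. As $\varepsilon\to0$, all allowed values tend to $\alpha_*$, uniformly over the possible $F^{exp}$.
\end{theorem}

\begin{proof}
A distribution $X$ on $\Omega$ is annihilated by $W$ exactly when it has the form (a). To see this, choose test functions $\chi_k$ on $I$ with $\int\chi_k\varphi_l\,dt=\delta_{kl}$. For every test function $w$, the function $w-\sum_k\chi_k\int w\varphi_k\,dt$ lies in $W$. So if $W$ annihilates $X$, then $X=\sum_k\varphi_k\int\chi_kX\,dt$. The converse is clear.

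(i) We have $\int_\Omega wT=\int x\,\psi_\alpha\cdot f\,dx$, so (\ref{sr}) is necessary. Conversely, assume (\ref{sr}). By the Hahn--Banach theorem, the functional $(\psi_\alpha,w)\mapsto\int wF^{exp}$ extends to $C([x_0,1])^m\oplus L^2(\Omega)$ with the same bound. The extension is represented by a measure $xf$ with $\|f\|\le B$ and a function $e$ with $\|e\|_2\le\varepsilon$. Then $W$ annihilates $F^{exp}-T-e$, which therefore has the form (a).

(ii) The first claim holds by definition. If the second fails, there are $\varepsilon_n\to0$ and allowed values $\alpha_n\to\alpha'\neq\alpha_*$, with $\|T_n+R_n-F\|_2\le2\varepsilon_n$. Along a subsequence, the inputs converge weak-$*$ on $[x_0,1]$ to some $f'$.

Convolution with an integrable kernel turns this into $L^1$ convergence, as one sees by approximating the kernel with continuous ones. Hence $T_n\to T'$ in $L^1(\Omega)$, and $R_n\to R'=F-T'$. In class (a), $W$ annihilates $R'$. In class (b), a further subsequence of the functions $\tilde h_{4,n}$ converges weak-$*$ in $L^\infty$, so $R'=\tilde h_4'T'/Q^2$. In both cases $R'$ is the restriction to $\Omega$ of an admissible correction. Theorem 1 gives $\alpha'=\alpha_*$, a contradiction.
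\end{proof}

Sum rules which remove the gluon and the terms (a) can also be written in closed form at finitely many scales $t_1,\dots,t_{m+p+1}$. Let $k_i(N)\in\K$ be the signed maximal minors of the matrix with rows $(c(N,t_i),\varphi_1(t_i),\dots,\varphi_p(t_i))$. They are nonzero for almost all choices of scales, since no nontrivial combination of the functions $T_j$ in Lemma 2 decreases exponentially in $t$. By construction, $\sum_ik_ic(t_i)=0$ and $\sum_ik_i\varphi_l(t_i)=0$.

For a smooth $v$ vanishing at $x\le x_0$, put $w_i(x)=\int_0^1k_i(z)v(xz)\,dz$. The first identity gives $\sum_i\int_{x_0}^1w_iT(t_i)\,dx=0$. The second cancels the power terms at each $x$. Therefore
\begin{equation}
\sum_i\int_{x_0}^{x_1}w_i(x)F(x,t_i)\,dx=-\sum_i\int_{x_1}^{1}w_i(x)T(x,t_i)\,dx . \label{closed}
\end{equation}
This relation is exact. It uses no data below $x_0$, and the region above $x_1$ enters only through its twist-two tail. With one term $h(x)/Q^2$ it takes five scales for a single target. The proton--neutron difference takes three, with $k_1=c(t_2)/Q_3^2-c(t_3)/Q_2^2$ and its cyclic permutations.

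\subsection{The role of the momentum bound}

Finally we drop the bound on $\|f\|$. Real measurements have a cut $x_1<1$ and finitely many values of $Q^2$. In this situation no finite accuracy constrains the coupling.

\begin{theorem}
Let $x_1<1$, let $J'$ be any open interval in $(x_1,1)$, and let $t_0<t_1<\dots<t_n$. Fix any $\alpha$. Any $n$ continuous functions on $[x_0,x_1]$ can be approximated uniformly by $T(x,t_1),\dots,T(x,t_n)$, with one smooth, signed, nonsinglet input supported in $J'$.
\end{theorem}

\begin{proof}
Otherwise there are measures $\mu_i$ on $[x_0,x_1]$, not all zero, with $\sum_i\int T(x,t_i)\,d\mu_i=0$ for all such inputs. Let $c$ be the nonsinglet kernel, set to zero for $z>1$. Then
\[
\psi(x)=\frac1x\sum_i\int c(x'/x,t_i)\,d\mu_i(x'),\qquad 0<x<\infty,
\]
vanishes on $J'$. It is analytic for $x>x_1$, so it vanishes there. It also vanishes for $x<x_0$. Hence
\[
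\int_0^\infty x^{-N}\psi\,dx=\sum_ic(N,t_i)\,\hat\mu_i(N),\qquad \hat\mu_i(N)=\int x^{-N}d\mu_i ,
\]
is entire, as is each $\hat\mu_i$. By (\ref{pole}), for $N\to0^+$,
\[
c(N,t_i)=C(N,a(t_i))\exp\frac{s_i+O(N)}{N^{2\ell+1}},\qquad
s_i=\kappa_\ell\int_{t_0}^{t_i}(2C_Fa)^{\ell+1}dt ,
\]
and $0<s_1<\dots<s_n$. Take the largest $i$ with $\mu_i\ne0$. Its prefactor $C\hat\mu_i$ is a nonzero meromorphic function, so it behaves as a power of $N$. This term dominates the sum and is unbounded at $N\to0^+$, which is impossible for an entire function.
\end{proof}

\subsection{Comparison with other analyses}

The fits of \cite{KK} separated $\as$ from $\tilde h_4$ at NLO within chosen parametrizations. Theorem 1 shows that this separation is a property of QCD evolution itself. It holds through N$^3$LO, for both nonsinglet and combined evolution, in any kinematic rectangle.

The determination in \cite{FLMP} used nonsinglet data at NLO, an approximately closed system of moments, a continuation of the data to $x=1$, and the cut $Q^2\ge20$ GeV$^2$. The conditions (\ref{sr}) need none of these. By Theorem 2(i), they contain all the information on $\alpha$ available under our assumptions. Theorem 3 shows that, for data at finitely many scales, some information on the partons must be supplied.

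We close with the limits of these results. They concern fixed-order massless evolution, so missing higher orders, heavy quark masses and nuclear effects remain separate sources of error. Theorems 1 and 2 assume data throughout a rectangle. We have proved no rate of convergence in Theorem 2, and it may be slow for a small rectangle. The width of the allowed range for the SLAC, BCDMS and NMC data must be found numerically, and we have not computed it.

\end{document}
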